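\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\OPD}{\mathcal{OPD}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\new}{\mathrm{new}}
\newcommand{\ct}{\mathrm{ct}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
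\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Partial decompositions over rings of $S$-integers]{Partial decompositions over rings of $S$-integers and Rognes' bound for congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of $S$-integers of a global field, with $|S|\geq 4$. We consider the poset of partial direct sum decompositions of $R^n$, which is a model for the common basis complex. Rognes' connectivity conjecture predicts, for Euclidean $R$, that its proper part is $(2n-4)$-connected. The conjecture was recently disproved for several quadratic rings.

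We determine exactly when the predicted vanishing range holds in rational equivariant homology, for all $n$ and all congruence subgroups whose level has no prime factor of norm less than $9$. This happens if and only if $R$ is a principal ideal domain whose units separate the real places, and it can be tested on $\SL_2(R)$ and $\SL_4(R)$. For rings such as $\ZZ[1/210]$ and $\ZZ[2\cos(2\pi/11)]$, the result covers every subgroup of finite index. For number rings, it describes the top $n-1$ degrees of the rational cohomology of these congruence subgroups in terms of groups of smaller rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about the homology of general linear groups comes from their actions on highly connected posets. For a Dedekind domain $R$, the basic example is the poset $\Sub(R^n)$ of summands of $R^n$, whose proper part is a Tits building of dimension $n-2$. A finer object is the poset $\PD(R^n)$ of partial direct sum decompositions. Its proper part $\PD(R^n)^*$ has dimension $2n-3$, and unlike the building it depends on $R$ and not only on its field of fractions. Piterman and Welker showed that it is $(n-3)$-connected and asked for which Dedekind domains it is spherical \cite[Subsection 6.5]{PW}.

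The interest of this question comes from algebraic $K$-theory. For a principal ideal domain, $\PD(R^n)^*$ is equivariantly homotopy equivalent to the common basis complex $\CB(R^n)$ \cite[Corollary 1.1]{BPW}. The equivariant homology of this complex forms the first page of the spectral sequence of Rognes' rank filtration, and Rognes conjectured that $\CB(R^n)$ is $(2n-4)$-connected when $R$ is local or Euclidean \cite{Ro}. Miller, Patzt and Wilson proved this for fields \cite{MPW}, building on work of Galatius, Kupers and Randal-Williams \cite{GKRW}. For number rings, the positive results recorded in \cite{BMP} concern $\ZZ$ for $n\leq 4$ and the Gaussian and Eisenstein integers for $n\leq 3$.

Br\"uck, Miller and Piterman recently disproved the conjecture for fifteen quadratic rings \cite{BMP}. Their obstructions lie in the rational homology of general linear groups with Steinberg coefficients. They ask for a replacement for the conjecture that still governs the high-dimensional cohomology of arithmetic groups, if possible over rings that need not be Euclidean \cite[Subsection 1.1]{BMP}.

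We prove such a replacement, in all ranks, whenever the unit group has rank at least three. Let $\KK$ be a global field, $S$ a finite set of places containing the archimedean ones, and $R$ the ring of $S$-integers. Rings of integers of number fields are included. We call a subgroup of $\GL_n(R)$ \emph{admissible} if it contains the principal congruence subgroup $\SL_n(R,\nn)$ for some ideal $\nn\neq 0$ all of whose prime factors have norm at least $9$. We say that \emph{the units separate the real places} if for any two distinct real places of $\KK$ there is a unit of $R$ with different signs at them. Finally, $\rH^\Gamma_*$ denotes the homology of $\Gamma$ with coefficients in the reduced chain complex.

\begin{theorem}\label{thm:main}
If $|S|\geq 4$, then the following are equivalent:
\begin{enumerate}
\item $\rH^\Gamma_d(\PD(R^n)^*;\QQ)=0$ for all $n\geq 2$, all $d\leq 2n-4$ and all admissible $\Gamma\leq\GL_n(R)$;
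\item this vanishing holds for $\Gamma=\SL_2(R)$ and $\Gamma=\SL_4(R)$;
\item $R$ is a principal ideal domain whose units separate the real places.
\end{enumerate}
\end{theorem}

Item 1 is what $(2n-4)$-connectivity would give for the rational homology of $\Gamma$. Table \ref{tab:examples} lists some cases where it holds. We stress that it is weaker than connectivity. We do not prove that $\PD(R^n)^*$ is spherical for any new ring, we obtain nothing about torsion, and the case $R=\ZZ$ is outside the reach of the method.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Ring & Subgroups covered\\
\hline
$\ZZ[1/N]$, $N$ with at least three prime factors & level prime to $210$\\
$\ZZ[1/N]$ with $210\mid N$ & all of finite index\\
$\ZZ[2\cos(2\pi/11)]$ & all of finite index\\
principal, $|S|\geq 4$, containing $\mathbb{F}_q$ with $q\geq 9$ & all of finite index\\
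\hline
\end{tabular}
\medskip
\caption{Some instances of Theorem \ref{thm:main}}
\label{tab:examples}
\end{table}

The difficulty is the dependence on the level, since the number of $\Gamma$-orbits of decompositions is unbounded even for fixed $n$. We deal with it by a form of Garland's method \cite{Ga}, developed by Dymara and Januszkiewicz \cite{DJ}, Kassabov \cite{Ka}, and Grinbaum-Reizis and Oppenheim \cite{GO}. That method is usually applied to compact stabilizers and a simplex as fundamental domain, and neither is available here. We first pass, inside the equivariant spectral sequence, from split flags to unsplit ones, as suggested by the comparison of higher Tits buildings in \cite{MPW}. We then cut the resulting complex into cubes, following Petersen's shelling of the two-sided Coxeter complex \cite{Pe}. The main observation is that, on each cube, a root subgroup interacts with at most three others. This gives an estimate independent of the rank, which splits the coefficients into pieces that can be handled by known results on arithmetic groups below the $S$-rank.

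Section \ref{sec:posets} introduces the posets and the spectral sequence. In Section \ref{sec:stabilizers} we study the cohomology of the stabilizers, and in Section \ref{sec:roots} we decompose representations by means of root subgroups. Theorem \ref{thm:main} is proved in Section \ref{sec:vanishing}. Section \ref{sec:applications} contains consequences, examples and questions.

\section{Posets of decompositions and equivariant cohomology}\label{sec:posets}

Throughout, $R$ is a ring of $S$-integers with $|S|\geq 4$.

For a finitely generated projective module $M$, a \emph{partial decomposition} is a set of non-zero submodules whose sum is direct and is a summand of $M$. It is \emph{full} if the sum is $M$. The partial decompositions, ordered by refinement, form the poset $\PD(M)$, written $\PD(M,\oplus)$ in \cite{PW}. The full ones form $\D(M)$. Replacing sets by tuples, with order-preserving refinement, gives $\OPD(M)$. A star denotes the proper part of a bounded poset.

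If a group $G$ acts on a poset or complex $X$ and $V$ is a $G$-module, we put
\[ \rH^G_d(X;V)=H_d\big(G;\widetilde C_*(X)\otimes V\big),\]
and we define $\rH^d_G(X;V)$ dually.

\begin{definition}
A representation of $\GL_n(R)$ is \emph{admissible} if it is complex and finite-dimensional, has finite image, and has an admissible kernel.
\end{definition}

We always equip such a representation with an invariant inner product. Its restriction to a block diagonal subgroup is a sum of outer tensor products of irreducible admissible representations, and we also call these products admissible. Write $X_{ab}\cong R$ for the root subgroup with entry $(a,b)$. We use two standard facts.

\begin{itemize}
\item In an admissible representation, the image of $\SL_m(R)$ is generated by the root subgroups, because $R/\nn$ is finite.
\item If $U$ is nilpotent and $V$ is a representation with finite image and $V^U=0$, then $H^*(U;V)=0$. Indeed, for irreducible $V$ either the center acts by a non-trivial character, which kills the cohomology, or we divide by the center and use induction on the nilpotency class.
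\end{itemize}

The cohomology groups of arithmetic groups that occur below are finite-dimensional \cite{BoS2,Ha}, and we use the K\"unneth formula freely.

From now on, and up to Subsection \ref{sub:vanishing}, we assume that $R$ is a principal ideal domain.

\subsection{Ordered versions}

Let $\T^{1,1}(R^n)$ be the complex of \cite{MPW} whose simplices are the pairs formed by an ordered full decomposition and a flag that have a common basis. Its faces are obtained by merging adjacent summands and by omitting members of the flag. The map constructed in \cite[Proposition 2.9]{BMP} is a $\GL_n(R)$-equivariant map $\OPD(R^n)^*\to\T^{1,1}(R^n)$ which is a homotopy equivalence.

\begin{lemma}\label{lm:ordered}
Suppose that $\rH^d_{\GL_n(R)}(\T^{1,1}(R^n);V)=0$ for all $n\geq 2$, all $d\leq 2n-4$ and all admissible $V$. Then the same holds for $\PD(R^n)^*$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=1$ being vacuous. Build the non-Hausdorff mapping cylinder of the forgetful map $F:\OPD(R^n)^*\to\PD(R^n)^*$ by adding the elements $\sigma$ of the target in order of increasing height. This filtration is equivariant, and $\sigma$ is attached along
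\[ F^{-1}\big(\PD(R^n)^*_{\geq\sigma}\big)*\PD(R^n)^*_{<\sigma}.\]
By \cite[Lemma 4.9]{PW}, the first factor is contractible unless $\sigma=\{M_1,\ldots,M_r\}$ is full, and then it is $S^{r-2}$. In that case the second factor is $\Sigma^{r-1}(\PD(M_1)^**\cdots*\PD(M_r)^*)$.

The group $\prod_i\GL(M_i)$ has finite index in the stabilizer of $\sigma$ and acts trivially on the sphere. By induction, the reduced equivariant cohomology of the attaching space vanishes below degree
\[ (r-1)+2(r-1)+\sum_i(2\operatorname{rk}M_i-3)=2n-3.\]
Hence that of the mapping cone of $F$ vanishes below degree $2n-2$.
\end{proof}

\subsection{The spectral sequence}\label{sub:ss}

A simplex of $\T^{1,1}(R^n)$ adapted to the standard basis is given by a pair $x=(f,g)$ of weak orders on $[n]$, which we view as functions $[n]\to\ZZ$. The classes of $f$ give the decomposition, and $g$ gives the flag. Orbits of simplices, including the empty one, correspond to such pairs up to permutation of $[n]$.

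We define subgroups $Q_x\leq H_x\leq\GL_n(R)$ by prescribing the entries $(a,b)$ that may be non-zero:
\begin{align*}
Q_x&:\quad f(a)=f(b)\ \text{ and }\ g(a)\leq g(b),\\
H_x&:\quad f(a)\leq f(b)\ \text{ and }\ g(a)\leq g(b).
\end{align*}
Thus $Q_x$ is the stabilizer of the simplex, and $H_x$ is the stabilizer of a pair of flags. The group $Q_x$ is a retract of $H_x$, and both groups decrease when $x$ is refined. Let $U_x$ be the unipotent radical of $H_x$, and let $p(x)$ be the number of vertices of the simplex. So $p(x)+2$ is the total number of classes of $f$ and $g$.

For each $t$ we obtain a cochain complex
\begin{equation}\label{eq:E}
\E^{p,t}=\bigoplus_{[x]:\ p(x)=p}H^t(Q_x;V),
\end{equation}
whose differential is a signed sum of restriction maps. It is the first page of a spectral sequence converging to $\rH^{p+t-1}_{\GL_n(R)}(\T^{1,1}(R^n);V)$.

We will filter this complex by \emph{cubes}, meaning total complexes of commutative cubical diagrams. A cube is acyclic if all of its maps in some direction are isomorphisms.

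\section{Properties of the cohomology of stabilizers}\label{sec:stabilizers}

Let $\KK_\infty$ be the product of the archimedean completions of $\KK$. For a function field, $\GL_m(\KK_\infty)$ is the trivial group. The following known results are the arithmetic input of the paper.

\begin{theorem}\label{thm:input}
Let $m\geq 2$, and let $\Gamma\leq\SL_m(R)$ be a congruence subgroup.
\begin{enumerate}
\item The restriction $H^t_{\ct}(\SL_m(\KK_\infty);\CC)\to H^t(\Gamma;\CC)$ from continuous cohomology is an isomorphism for $t<|S|(m-1)$.
\item If $S$ consists of archimedean places and $E$ is a non-trivial irreducible algebraic representation of $\SL_m(\KK\otimes_\QQ\CC)$, then $H^t(\Gamma;E)=0$ for $t<|S|(m-1)/2$.
\end{enumerate}
\end{theorem}

For function fields, item 1 is Harder's theorem \cite{Ha}, and for rings of integers it is a case of \cite[Theorem C]{BaS}. In the remaining case, by \cite{BFG}, the cohomology is the sum of the continuous cohomology and of the contributions of non-trivial discrete automorphic representations, shifted by $m-1$ for each finite place in $S$. Such a representation is non-trivial at every archimedean place, so it has no cohomology below degree $m-1$ there \cite[V.3]{BW}.

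In the range of item 2, the cohomology comes from square-integrable automorphic forms by the work of Franke \cite{Fr} and Grobner \cite{Gr}. The same local vanishing applies, and the trivial representation does not contribute. See also \cite[Theorem 1.8]{LS}.

\subsection{Constant classes}

Let $\Lambda_m$ be the exterior algebra on the Borel classes $x_{v,k}$ of degree $2k-1$. Here $v$ is archimedean, $2\leq k\leq m$, and $k$ is odd if $v$ is real. These classes are compatible with stabilization. For $m$ even and $v$ real, there is also the Euler class $e_v$ of degree $m$, which is multiplicative under block sum. For a set $\Sigma$ of real places, write $e_\Sigma$ and $\sgn_\Sigma$ for the corresponding products of Euler classes and of sign characters. The cohomology of the compact duals $\mathrm{SU}(m)$ and $\mathrm{SU}(m)/\mathrm{SO}(m)$ gives
\[ H^*_{\ct}(\SL_m(\KK_\infty);\CC)=\bigoplus_\Sigma e_\Sigma\Lambda_m,\]
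where only $\Sigma=\emptyset$ occurs for odd $m$. The classes in $e_\Sigma\Lambda_m$ are restrictions of classes in $H^*_{\ct}(\GL_m(\KK_\infty);\sgn_\Sigma\circ\det)$.

An irreducible admissible representation of $\GL_m(R)$ either has no $\SL_m(R)$-invariants, or is $\varepsilon\circ\det$ for a character $\varepsilon$ of $R^\times$ of finite order. We denote the latter simply by $\varepsilon$.

\begin{definition}
The space of \emph{constant classes} $\K_m(\varepsilon)\subseteq H^*(\GL_m(R);\varepsilon)$ is spanned by the products $\det^*(u)\,c$, where $u\in H^*(R^\times;\CC)$ and $c$ comes from $H^*_{\ct}(\GL_m(\KK_\infty);\sgn_\Sigma\circ\det)$ for some $\Sigma$ with $\sgn_\Sigma|_{R^\times}=\varepsilon$. If $W$ has no $\SL_m(R)$-invariants, we put $\K_m(W)=0$.
\end{definition}

The scalar matrices and $\SL_m(R)$ generate a subgroup of finite index and have finite intersection. Therefore
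\[ H^*(\GL_m(R);\varepsilon)\cong H^*(R^\times;\CC)\otimes\big(H^*(\SL_m(R);\CC)\otimes\varepsilon\big)^{R^\times}.\]
Consider the multiplication map
\begin{equation}\label{eq:mu}
\mu_m:H^*(R^\times;\CC)\otimes\bigoplus_{\sgn_\Sigma|_{R^\times}=\varepsilon}e_\Sigma\Lambda_m\longrightarrow H^*(\GL_m(R);\varepsilon).
\end{equation}
It is an isomorphism for $m=1$. For $m\geq 2$ we have $2m\leq 4(m-1)\leq|S|(m-1)$. By Theorem \ref{thm:input}, $\mu_m$ is then an isomorphism in total degrees less than $2m$, and it is injective on the part where the second factor has degree less than $4(m-1)$.

\begin{lemma}\label{lm:constant}
Let $W$ be an irreducible admissible representation of $\GL_m(R)$.
\begin{enumerate}
\item Every class in $H^t(\GL_m(R);W)$ is constant if $t<2m$ or $m=1$.
\item The restriction of a class in $\K_m(\varepsilon)$ to a parabolic subgroup with blocks of sizes $a$ and $b$ is inflated from $\K_a(\varepsilon)\otimes\K_b(\varepsilon)$.
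\end{enumerate}
\end{lemma}

\begin{proof}
For characters, item 1 follows from \eqref{eq:mu}. By Theorem \ref{thm:input}, $\SL_m(R)$ acts trivially on $H^t(\SL_m(R,\nn);\CC)$ for $t<2m$. So the cohomology of the other representations vanishes in this range.

For item 2, a suitable central element of the Levi factor acts without eigenvalue $1$ on the continuous cohomology of the unipotent radical in positive degrees. Hence the continuous cohomology of the parabolic subgroup of $\GL_m(\KK_\infty)$ is that of its Levi factor. The determinant also factors through the Levi factor.
\end{proof}

\begin{lemma}\label{lm:cobar}
Suppose that the units separate the real places. Then for every $\varepsilon$ and $m\geq 1$, the cobar complex
\[ \bigoplus_{m_1+\cdots+m_r=m,\ m_i\geq 1}\K_{m_1}(\varepsilon)\otimes\cdots\otimes\K_{m_r}(\varepsilon)\]
is exact at the terms with $r$ factors and cohomological degree $t<2m-1-r$.
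\end{lemma}

\begin{proof}
Let $\A=\CC\oplus\bigoplus_{m\geq1}\K_m(\varepsilon)^\vee$ be the dual algebra, bigraded by rank $m$ and degree $t$. We must show that, in rank $m\geq 1$, $\Tor^\A(\CC,\CC)$ lies in total degrees at least $2m-1$.

The summands of \eqref{eq:mu} with $|\Sigma|\geq 2$ start in degree at least $2m$. If $\varepsilon$ is neither trivial nor some $\sgn_v$, then $\A_m$ lies in degrees at least $2m$ and there is nothing to prove. Otherwise, since $-1$ is a unit and the units separate the real places, there is exactly one $\Sigma$ with $|\Sigma|\leq 1$ and $\sgn_\Sigma|_{R^\times}=\varepsilon$. We claim that there are $k\in\{1,2\}$ and $z\in\A_{k,2k-2}$ such that, for all $m\geq 1$, the multiplication
\begin{equation}\label{eq:z}
z:\A_{m-k,\,t-2k+2}\to\A_{m,t}
\end{equation}
is surjective for $t\leq 2m-2$ and injective for $t\leq 2m-3$.

If $\varepsilon=1$, take the generator $z$ of $\A_{1,0}$. The dual of \eqref{eq:z} is restriction to $\GL_{m-1}(R)$, and the case $m=1$ is clear. For $m\geq2$, the algebras $\Lambda_m$ and $\Lambda_{m-1}$ agree up to degree $2m-2$. So restriction is surjective for $t<2(m-1)$. It is injective for $t\leq 2m-2$ provided that $\mu_{m-1}$ is injective on the corresponding classes. For $m\geq 4$ this holds because $2m-2<4(m-2)$. For $m=3$ it holds because $\Lambda_2$ vanishes in degree $4$, and for $m=2$ because $\mu_1$ is an isomorphism.

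If $\varepsilon=\sgn_v$, take $z\in\A_{2,2}$ dual to $e_v$. For odd $m$, the scalar $-1$ kills the cohomology, and the case $m=2$ is clear. For even $m\geq 4$, a class of degree at most $2m-2$ has the form $e_vy$, with $y\in H^*(R^\times;\CC)\otimes\Lambda_{m-2}$ of degree at most $m-2$. The dual of \eqref{eq:z} sends it to the class $e_vy$ in rank $m-2$. This map is surjective when $t-2<2(m-2)$. It is injective because $2m-4<4(m-3)$ for $m\geq 6$, and because $y\in H^*(R^\times;\CC)$ for $m=4$. This proves the claim.

Now let $C$ be the mapping cone of right multiplication by $z$, and let $C'$ be the fiber of the augmentation $C\to\CC$. By the claim, the homology of $C'$ lies in ranks $m\geq 1$ and total degrees at least $2m-1$. By induction on $m$, the complex $\CC\otimes^{\mathbb L}_\A C'$ lies, in rank $m$, in total degrees at least $2m-2$. The only class of positive rank in $\CC\otimes^{\mathbb L}_\A C$ has rank $k$ and total degree $2k-1$. The long exact sequence of $C'\to C\to\CC$ completes the induction.
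\end{proof}

\subsection{Block triangular groups}

We call the elements of $[n]$ \emph{letters}, and we think of $i\in[n-1]$ as the \emph{position} between the letters $i$ and $i+1$. For a set $Z$ of positions, the \emph{$Z$-blocks} are the maximal intervals of letters whose inner positions lie in $Z$. They partition $[n]$.

For $Z\subseteq Z'$, let $Q(Z,Z')$ be the group of invertible matrices whose entry $(a,b)$ vanishes unless $a$ and $b$ lie in the same $Z$-block, or $a>b$ and they lie in the same $Z'$-block. Its Levi factor is $L(Z)=Q(Z,Z)$.

Let $W$ be an irreducible admissible representation of $L(Z)$, inflated to $Q=Q(Z,Z')$. For $i\in Z'\setminus Z$, erasing the entries $(a,b)$ with $b\leq i<a$ defines an idempotent endomorphism $\pi_i$ of $Q$. These endomorphisms commute. Let $H^*(Q;W)^{\new}$ be the common kernel of the $\pi_i^*$. Decomposing into joint eigenspaces gives
\begin{equation}\label{eq:new}
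H^*(Q;W)=\bigoplus_{Z\subseteq D\subseteq Z'}\ \bigotimes_{Y\text{ a }D\text{-block}}H^*(Q_Y;W_Y)^{\new},
\end{equation}
where $Q_Y=Q\cap\GL(R^Y)$ and $W_Y$ is the corresponding factor of $W$.

\begin{lemma}\label{lm:parabolic}
If $Q=Q(Z,[m-1])$ is a proper parabolic subgroup of $\GL_m(R)$, then $H^t(Q;W)^{\new}=0$ for $t<2m$.
\end{lemma}

\begin{proof}
Over a function field the unipotent radical is locally finite, so there are no new classes. Assume that $\KK$ is a number field. The complex cohomology of the unipotent radical is that of its Lie algebra.

By Kostant's theorem \cite{Ko}, this is a sum of irreducible algebraic representations $E_y$ of the Levi factor. They are indexed by the families $y=(y_\tau)_{\tau:\KK\to\CC}$ of permutations of $[m]$ that increase on each $Z$-block, and $E_y$ occurs in degree $\sum_\tau\ell(y_\tau)$. Call a $Z$-block $Y$ \emph{rigid} if every $y_\tau$ maps it to an interval. This happens exactly when $\SL(R^Y)$ acts trivially on $E_y$.

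Fix $i\notin Z$, and let $c_\tau$ be the number of inversions $(a,b)$ of $y_\tau$ with $a\leq i<b$. The map $\pi_i^*$ is the identity on $E_y$ if all $c_\tau$ vanish, and is zero otherwise. By the Hochschild--Serre spectral sequence, we need only consider those $y$ for which $H^*(L(Z);E_y\otimes W)\neq 0$ and, for every such $i$, some $c_\tau$ is positive.

For $u\in R^\times$, the matrix $\operatorname{diag}(u,\ldots,u,1,\ldots,1)$, with $i$ entries equal to $u$, is central in $L(Z)$. Up to a root of unity and inversion, it acts on $E_y\otimes W$ by $\prod_\tau\tau(u)^{c_\tau}$. Hence $\sum_\tau c_\tau\log|\tau(u)|=0$ for all units $u$. By the $S$-unit theorem, this relation is a non-zero multiple of the product formula. So $S$ consists of archimedean places, and above each of them there is a $\tau$ with $c_\tau>0$.

Let $Y$ be a $Z$-block, and apply this to a position $i\notin Z$ next to $Y$. An inversion across $i$ either involves a letter of $Y$ or jumps over $Y$. In the second case, each letter of $Y$ is inverted with one of its two ends. Thus each place contributes at least one inversion involving $Y$, and at least $|Y|$ of them if $Y$ is rigid. As an inversion involves two blocks,
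\[ \sum_\tau\ell(y_\tau)\geq\frac{|S|}{2}\Big(\sum_{Y\text{ rigid}}|Y|+\sum_{Y\text{ not rigid}}1\Big).\]
By item 2 of Theorem \ref{thm:input}, $H^*(L(Z);E_y\otimes W)$ vanishes below degree $\frac{|S|}{2}\sum_{Y\text{ not rigid}}(|Y|-1)$. The total degree is therefore at least $|S|m/2\geq 2m$.
\end{proof}

The next proposition treats the cubes to which \eqref{eq:E} will be reduced.

\begin{proposition}\label{prop:cube}
Suppose that the units separate the real places. Let $K,P,C$ be disjoint sets of positions such that no element of $P$ is adjacent to an element of $K$. Let $W$ be an irreducible admissible representation of $L(K\cup P)$. Assume that its factors have no $\SL$-invariants on the blocks with inner positions in $K$, and are characters of the determinant on the other blocks. Then the cube of restriction maps
\[ (A,B)\longmapsto H^t\big(Q(K\cup B,\,K\cup P\cup A);W\big),\qquad A\subseteq C,\quad B\subseteq P,\]
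is exact at all terms with $t<2|K|+|P|+|A|+|B|$.
\end{proposition}

\begin{proof}
Give weight $2$ to the positions in $K\cup B$, weight $1$ to those in $A\cup(P\setminus B)$, and weight $0$ to the rest. We must prove exactness where $t$ is less than the total weight.

Decompose each term as in \eqref{eq:new}. If $Q_Y=\GL(R^Y)$, the factor of $Y$ contains the subspace of constant classes. For the other $Y$, we declare this subspace to be zero. These two-step filtrations induce a filtration of each tensor product. In a summand of the associated graded space, call $Y$ \emph{light} if its factor is the subspace, and \emph{heavy} if it is the quotient. By Lemmas \ref{lm:constant} and \ref{lm:parabolic}, a heavy block has at least two letters, and its factor lies in degrees at least $2|Y|$. Let $Z$ be the set of inner positions of the heavy blocks. It determines these blocks and contains $K$.

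The differential does not increase $|Z|$. Indeed, removing $i$ from $A$ kills the summands with $i\in D$ and is the identity on the others. Removing $i$ from $B$ affects only the factor of the block containing $i$, and it sends a light factor to two light factors by Lemma \ref{lm:constant}. So we may filter by $|Z|$ and then fix $Z$.

If some $i\in C$ lies outside $Z$, the graded piece is acyclic in the direction of $i$. Otherwise, it is a tensor product of complexes of two kinds.

There is one complex for each heavy block $Y$. Its inner positions have weight at most $2$. The positions next to $Y$ are not in $K\cup B$, so they have weight at most $1$. Together these weights add up to at most $2|Y|$, which is at most the degree.

There is also one complex for each maximal interval of the remaining letters whose inner positions lie in $P$. On such an interval, with $m$ letters, $W$ is given by a single character, and the complex is that of Lemma \ref{lm:cobar}. A term with $r$ factors has weight $(m-1)+(m-r)$, so the complex is exact below its weight.

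All other positions have weight $0$, and the K\"unneth formula finishes the proof.
\end{proof}

\section{Decompositions derived from root subgroups}\label{sec:roots}

\subsection{Angles}

The \emph{cosine} of two subspaces of a finite-dimensional Hilbert space is $\|e_1e_2-e_{12}\|$, where $e_1,e_2,e_{12}$ are the orthogonal projections onto the two subspaces and onto their intersection. We use the following decomposition theorem.

\begin{theorem}[{\cite[Theorem 2.6]{GO}}]\label{thm:GO}
Let $(W_\gamma)_{\gamma\in\Theta}$ be a finite family of subspaces of $W$. For $I\subseteq\Theta$, put $W_I=\bigcap_{\gamma\in I}W_\gamma$, and let $W^I$ be the orthogonal complement of $\sum_{I'\supsetneq I}W_{I'}$ in $W_I$. Suppose that the matrix with diagonal entries $1$ and off-diagonal entries $-\cos(W_\gamma,W_{\gamma'})$ is positive definite. Then $W_J=\bigoplus_{I\supseteq J}W^I$ for all $J\subseteq\Theta$.
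\end{theorem}

Fix an admissible representation $V$ of $\GL_n(R)$, trivial on $\SL_n(R,\nn)$, where all prime factors of $\nn$ have norm at least $9$. For disjoint non-empty sets of letters $Y$ and $Y'$, let $X(Y,Y')$ be the group generated by the $X_{ab}$ with $a\in Y$ and $b\in Y'$. Let $e(Y,Y')$ be the projection onto its invariants. Item 1 below is the estimate of Ershov and Jaikin-Zapirain for groups of class two \cite{EJ}, whose short proof we recall.

\begin{lemma}\label{lm:angles}
Let $Y,Y',Y''$ be pairwise disjoint.
\begin{enumerate}
\item The invariants of $X(Y,Y')$ and of $X(Y',Y'')$ have cosine at most $1/3$.
\item The invariants of $X_{ab}$ and of $X_{ba}$ have cosine at most $1/3$.
\item If $|Y|\geq 2$, then $\|e(Y',Y)e(Y,Y')\|\leq 1/3$ on the orthogonal complement of $V^{\SL(R^Y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, the commutator subgroup $X(Y,Y'')$ centralizes both groups, so we may assume that it acts by a character $\psi$. If $\psi$ is trivial, the two projections commute. Otherwise, put $e=e(Y,Y')$. For $y\in X(Y',Y'')$, we have $eye=0$ unless $\psi([x,y])=1$ for all $x\in X(Y,Y')$. The elements $y$ with this property form a proper $R$-submodule whose quotient is killed by $\nn$, so it has index at least $9$. Averaging over $y$ gives
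\begin{equation}\label{eq:heis}
\|e(Y',Y'')\,e(Y,Y')\|^2\leq 1/9\quad\text{on the $\psi$-eigenspace, for }\psi\neq 1.
\end{equation}

For item 2, we must bound the norm of the product of the two projections in a non-trivial irreducible representation of $\SL_2(R/\nn)$. Such a representation is a tensor product over the primes dividing $\nn$. So it suffices to treat $\SL_2(A)$ for $A=R/\pp^k$.

Let $\Omega$ be the set of unimodular vectors in $A^2$, which is the coset space of a root subgroup. The required norms are bounded by the norm, on the functions of sum zero, of the operator
\[ (T\phi)(u)=|A|^{-1}\sum_{\det(u,u')=1}\phi(u'),\qquad \phi\in\CC^\Omega.\]
Both $T$ and its adjoint preserve the functions pulled back from $R/\pp^{k-1}$, which for $k=1$ are the constants. By induction on $k$, we may assume that $\phi$ is orthogonal to these functions.

Choose an additive character $\psi$ of $A$ that is non-trivial on the minimal ideal, and put $\hat\phi(u)=\sum_{u'}\phi(u')\psi(\det(u,u'))$ for $u\in A^2$. Then $\hat\phi$ vanishes outside $\Omega$, and $\|\hat\phi\|=|A|\,\|\phi\|$. Moreover,
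\[ (T\phi)(u)=|A|^{-2}\sum_{c\in A^\times}\psi(-c)\,\hat\phi(cu).\]
On each $A^\times$-orbit, this sum is given by a submatrix of the character table of $A$, which has norm $|A|^{1/2}$. Hence $\|T\phi\|\leq|A|^{-1/2}\|\phi\|\leq\|\phi\|/3$.

For item 3, consider a non-zero eigenvalue $\lambda$ of $e(Y,Y')e(Y',Y)e(Y,Y')$ on the given complement. Its eigenspace is $\SL(R^Y)$-stable and has no invariants. So it contains a unit vector $v$ on which some $X_{aa'}$, with $a,a'\in Y$, acts by a non-trivial character. Choose $b\in Y'$. Since $X_{ab}$ fixes $v$, inequality \eqref{eq:heis} gives
\[ \lambda=\|e(Y',Y)v\|^2\leq\|e(\{b\},\{a'\})v\|^2\leq 1/9.\qedhere\]
\end{proof}

\subsection{The roots of a permutation}\label{sub:roots}

Fix a permutation $w$ of $[n]$. We compare two orders on the letters: the natural order, and the \emph{$w$-order} given by the values of $w$. Let $U$ be the group generated by the $X_{ab}$ such that $a$ precedes $b$ in both orders.

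\begin{definition}
The set $\Phi$ of \emph{roots of $w$} consists of
\begin{itemize}
\item the \emph{lower roots} $\alpha_i=(i+1,i)$, where $w(i)>w(i+1)$, and
\item the \emph{upper roots} $(a,b)$, where $a<b$ and $w(a)=w(b)+1$.
\end{itemize}
A position $i$ is \emph{paired} if $w(i)=w(i+1)+1$, so that both $\alpha_i$ and $\beta_i=(i,i+1)$ lie in $\Phi$. For a set $K$ of paired positions, put $K^\pm=\{\alpha_i,\beta_i: i\in K\}$.
\end{definition}

Thus the roots are the pairs that are adjacent in one order and reversed in the other.

Fix a set $K$ of paired positions. The $K$-blocks are intervals in both orders. For $\gamma=(a,b)\in\Phi\setminus K^\pm$, put $X_\gamma=X(Y,Y')$, where $Y$ and $Y'$ are the $K$-blocks of $a$ and $b$. The groups $X_\gamma$ and $L(K)$ normalize $U$, and $L(K)$ normalizes each $X_\gamma$.

Let $W(K)$ be the largest subrepresentation of $L(K)$ in $V^U$ that has no $\SL(R^Y)$-invariants for any $K$-block $Y$ with $|Y|\geq 2$. It is preserved by the projections onto the $X_\gamma$-invariants.

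\begin{proposition}\label{prop:decomposition}
There are $L(K)$-stable subspaces $W(K)^I$, for $I\subseteq\Phi\setminus K^\pm$, such that
\[ \bigcap_{\gamma\in J}W(K)^{X_\gamma}=\bigoplus_{I\supseteq J}W(K)^I\qquad\text{for all }J\subseteq\Phi\setminus K^\pm.\]
\end{proposition}

\begin{proof}
We check the hypothesis of Theorem \ref{thm:GO}. Two of the groups $X_\gamma$ commute unless they have the form $X(Y,Y')$ and $X(Y',Y'')$, where possibly $Y''=Y$.

Suppose that $Y''\neq Y$, that the first root is lower and that the second is upper. In the natural order, $Y$ immediately follows $Y'$, and $Y''$ comes after $Y'$. In the $w$-order, $Y''$ immediately precedes $Y'$, and $Y$ comes before $Y'$. Hence $Y$ precedes $Y''$ in both orders, and the commutator subgroup $X(Y,Y'')$ lies in $U$. The same holds, with the two orders exchanged, if the first root is upper and the second is lower. In both cases the groups commute on $V^U$.

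So a root can have non-zero cosine only with its two neighbors of the same kind and with its opposite. By Lemma \ref{lm:angles}, each of these cosines is at most $1/3$. The graph of non-zero cosines has degrees at most $3$. Every component has a vertex of smaller degree, namely its first root of a given kind. The spectral radius of this graph is therefore less than $3$, and the cosine matrix is positive definite.
\end{proof}

\section{Vanishing and non-vanishing}\label{sec:vanishing}

\subsection{The vanishing theorem}\label{sub:vanishing}

\begin{theorem}\label{thm:vanishing}
Let $R$ be a principal ideal domain whose units separate the real places, and let $V$ be an admissible representation of $\GL_n(R)$. Then
\[ \rH^d_{\GL_n(R)}(\T^{1,1}(R^n);V)=0\qquad\text{for }d\leq 2n-4.\]
\end{theorem}

\begin{proof}
It is enough to show that the complex \eqref{eq:E} is exact at $\E^{p,t}$ whenever $p+t<2n-2$.

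\smallskip
\noindent\emph{Step 1: passing to pairs of flags.}
Let $\F_x$ be the image of $H^t(H_x;V)$ in $H^t(Q_x;V)$. These images form a subcomplex $\F\subseteq\E$. Since $U_x$ is nilpotent, we have $H^*(H_x;V)=H^*(H_x;V^{U_x})$. The kernel of the retraction $H_x\to Q_x$ lies in $U_x$, so
\[ \F_x=H^t(Q_x;V^{U_x}),\]
viewed as a direct summand of $H^t(Q_x;V)$.

We claim that $\E/\F$ is acyclic. To $x=(f,g)$ associate the datum consisting of $f$ and of the restrictions of $g$ to the classes of $f$. This datum determines $Q_x$. Also associate to $x$ the set
\[ N(x)=\{(a,b): f(a)<f(b),\ g(a)\leq g(b)\}.\]
Together they determine $H_x$. A component of the differential either refines the datum, or preserves it and weakly shrinks $N(x)$. After filtering, we may therefore fix both.

Fixing both amounts to fixing $f$ together with the lexicographic order, by $(g,f)$, on the sets of letters where both $f$ and $g$ are constant. The possible $g$ arise by merging any collection of consecutive pairs of these sets along which $f$ strictly increases. They index a cube of identity maps, which is acyclic unless there is no such pair. In that last case $N(x)=\emptyset$, so $H_x=Q_x$ and the term of $\E/\F$ is zero. This proves the claim.

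\smallskip
\noindent\emph{Step 2: cutting into cubes.}
Call $(a,b)$ a \emph{strict pair} of $x$ if $f(a)<f(b)$ and $g(a)<g(b)$. Refining $x$ can only add strict pairs, so we filter $\F$ by their number.

Every $x$ can be refined to a pair of linear orders without adding strict pairs, by breaking each tie oppositely to the other order. This refinement is unique up to permuting letters that are tied in both orders. After relabeling, it consists of the natural order and the $w$-order for a unique permutation $w$.

Conversely, the pairs $x$ that lead to $w$ are the pairs $x_J$ with $J\subseteq\Phi$. Here $x_J$ is obtained by merging, in the first order, the two letters of each lower root in $J$, and, in the second order, the two letters of each upper root in $J$. Thus the associated graded complex is a sum over $w$ of the cubes
\[ J\longmapsto H^t(Q_J;V^{U_J}),\qquad J\subseteq\Phi,\]
where we abbreviate $x_J$ to $J$. Since $p(x_J)=2n-2-|J|$, we must prove exactness at the terms with $t<|J|$.

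Each class of the first order of $x_J$ is an interval on which $w$ decreases, and similarly for the second order and $w^{-1}$. It follows that
\begin{equation}\label{eq:QJ}
Q_J=Q(Z,Z'),\qquad Z'=\{i:\alpha_i\in J\},\quad Z=\{i\text{ paired}:\alpha_i,\beta_i\in J\},
\end{equation}
and that $L(Z)$ is also the Levi factor of $H_J$.

\smallskip
\noindent\emph{Step 3: separating the blocks that act non-trivially.}
For $K\subseteq Z$, put
\[ V_{J,K}=\bigcap_{\gamma\in J\setminus K^\pm}W(K)^{X_\gamma}.\]
By item 3 of Lemma \ref{lm:angles}, this space is zero unless every $K$-block with at least two letters is a $Z$-block. Assume that this is the case.

An off-diagonal entry allowed in $H_J$ is a strict pair, or is joined by a chain of lower roots in $J$, or by a chain of upper roots in $J$. Taking commutators, we see that $U$ and the $X_\gamma$ above generate the same group as $U_J$ and the root subgroups of the remaining $Z$-blocks. So $V_{J,K}$ is the part of $V^{U_J}$ on which the groups $\SL(R^Y)$ have no invariants for the blocks $Y$ selected by $K$, and act trivially for the other $Z$-blocks. Hence
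\[ V^{U_J}=\bigoplus_{K\subseteq Z}V_{J,K}.\]

For $J\subseteq J'$, the map of the cube is restriction followed by the orthogonal projection of the coefficients onto $V^{U_J}$. If $K^\pm\subseteq J$, this projection restricts to the inclusion $V_{J',K}\subseteq V_{J,K}$. Otherwise it maps $V_{J',K}$ into the sum of the $V_{J,K'}$ with $K'\subsetneq K$, because $V_{J',K}$ is stable under $U_J\leq H_{J'}$. So we may filter by $|K|$ and then fix $K$.

By Proposition \ref{prop:decomposition}, the resulting cube is the direct sum, over $I\subseteq\Phi\setminus K^\pm$, of the cubes
\begin{equation}\label{eq:final}
J\longmapsto H^t\big(Q_{K^\pm\cup J};W(K)^I\big),\qquad J\subseteq I.
\end{equation}
The coefficients no longer depend on $J$. We need exactness for $t<2|K|+|J|$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Assume that $W(K)^I\neq 0$. Let $P$ be the set of paired positions $i$ with $\alpha_i,\beta_i\in I$, and let $C$ be the set of the other positions $i$ with $\alpha_i\in I$. By item 3 of Lemma \ref{lm:angles}, no element of $P$ is adjacent to an element of $K$. Since the $X_\gamma$ with $\gamma\in I$ act trivially, $W(K)^I$ is inflated from $L(K\cup P)$, and its irreducible summands are as in Proposition \ref{prop:cube}.

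If $I$ contains an upper root other than the $\beta_i$ with $i\in P$, then by \eqref{eq:QJ} the groups do not depend on that root, and \eqref{eq:final} is acyclic.

Otherwise, consider the terms with $\alpha_i\notin J$ for some $i\in P$. They form a subcomplex. It is acyclic: filter it by the lower roots in $J$, and note that the group does not depend on $\beta_i$ when $\alpha_i\notin J$. The remaining terms have
\[ J=\{\alpha_i:i\in P\cup A\}\cup\{\beta_i:i\in B\},\qquad A\subseteq C,\quad B\subseteq P.\]
They form the cube of Proposition \ref{prop:cube}, with $|J|=|P|+|A|+|B|$. That proposition gives the required exactness.
\end{proof}

\subsection{The obstructions}

We no longer assume that $R$ is a principal ideal domain. The second obstruction below uses a determinant twist in rank four, as do the imaginary quadratic counterexamples of \cite{BMP}.

\begin{proposition}\label{prop:obstructions}
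The following hold:
\begin{enumerate}
\item If $R$ is not a principal ideal domain, then $\rH_0^{\GL_2(R)}(\PD(R^2)^*;\CC)\neq 0$.
\item Suppose that $R$ is a principal ideal domain, and that exactly $k\geq 2$ real places induce a given sign character $\varepsilon$ on $R^\times$. Then
\[ \dim\rH_4^{\GL_4(R)}(\PD(R^4)^*;\varepsilon)\geq\binom{k}{2}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Complementary summands of rank one in $R^2$ have inverse ideal classes, and every class occurs. So the ideal class, taken up to inversion, gives a non-constant invariant function on the components of $\PD(R^2)^*$. This proves item 1.

For item 2, write $G=\GL_4(R)$, $X=\PD(R^4)^*$ and $X'=X\setminus\D(R^4)$. All homology has coefficients in $\varepsilon$. Since $\varepsilon(-1)=-1$, any block of odd rank on which $-1$ is central kills the homology. By \eqref{eq:mu}, for $m=2,4$ the homology of $\GL_m(R)$ starts in degree $m$, where it has dimension $k$.

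The span map from $X'$ to the building $\Sub(R^4)^*$ is a homotopy equivalence \cite[Proposition 5.8]{PW}. So there is a spectral sequence converging to $\rH^G_{p+t-1}(X')$ in which $E^1_{p,t}$ is the sum of the groups $H_t(Q)$, over the standard parabolic subgroups $Q$ with $p+1$ blocks. By \eqref{eq:new} and Lemma \ref{lm:parabolic}, the only non-zero terms with $t\leq 4$ are
\[ E^1_{0,4}=H_4(G)\qquad\text{and}\qquad E^1_{1,4}=H_2(\GL_2(R))^{\otimes 2}.\]
Therefore $\dim\rH^G_4(X')\geq k^2-k$.

Now build $X$ from $X'$ by adding the full decompositions $\sigma$, the coarser ones first. If $\sigma$ has a summand of odd rank, then $-1$ on that summand acts trivially on the attaching space, and $\sigma$ contributes nothing. There remains one orbit, $\sigma=\{M_1,M_2\}$ with both ranks equal to two. As in the proof of \cite[Theorem 5.13]{PW}, its attaching space is equivalent to $(\Sub(M_1)\times\Sub(M_2))^*$. The double suspension of this space is $\Sigma^2\Sub(M_1)^*\wedge\Sigma^2\Sub(M_2)^*$, compatibly with the swap.

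By Lemma \ref{lm:parabolic}, the Borel subgroup of $\GL_2(R)$ has no homology below degree $4$. So the equivariant homology of $\Sigma^2\Sub(R^2)^*$ starts in degree $3$, with dimension $k$. This degree is odd and the swap has determinant $1$. Hence $H^G_5(X,X')$ is an exterior square, of dimension $\binom k2$. The exact sequence of the pair gives
\[ \dim\rH^G_4(X)\geq k^2-k-\binom k2=\binom k2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item 1 clearly implies item 2. If item 2 holds, the Hochschild--Serre spectral sequence gives the same vanishing for $\GL_2(R)$ and $\GL_4(R)$ with coefficients in any character of the determinant. Item 3 then follows from Proposition \ref{prop:obstructions}.

Assume item 3, and let $\Gamma$ be admissible. Choose a free abelian group $\Gamma_0$ of scalar matrices such that $\det(\Gamma_0)\cap\det(\Gamma)=1$ and $\det(\Gamma_0)\det(\Gamma)$ has finite index in $R^\times$. Then $\Gamma\times\Gamma_0$ has finite index in $\GL_n(R)$, and the permutation representation on its cosets is admissible. Theorem \ref{thm:vanishing}, Lemma \ref{lm:ordered} and Shapiro's lemma give the vanishing for $\Gamma\times\Gamma_0$. Since $\Gamma_0$ acts trivially on the poset, the K\"unneth formula gives it for $\Gamma$.
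\end{proof}

\section{Application to arithmetic groups}\label{sec:applications}

In this section, $R$ satisfies the equivalent conditions of Theorem \ref{thm:main}.

\subsection{The common basis complex}

Let $F_nK(R)$ denote Rognes' rank filtration of the $K$-theory spectrum of $R$.

\begin{corollary}\label{coro:CB}
Let $n\geq 2$.
\begin{enumerate}
\item The spectrum $F_nK(R)/F_{n-1}K(R)$ is rationally $(2n-3)$-connected.
\item If the first non-zero group $\rH_d(\CB(R^n);\QQ)$ has $d\leq 2n-4$, then its coinvariants under every admissible subgroup vanish.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Corollary 1.1]{BPW}, Theorem \ref{thm:main} applies to $\CB(R^n)$. The homology of the spectrum in degree $d+1$ is $\rH_d^{\GL_n(R)}(\CB(R^n))$ by \cite{Ro}, which gives item 1. The coinvariants in item 2 are the groups $\rH^\Gamma_d(\CB(R^n);\QQ)$.
\end{proof}

\subsection{Steinberg modules and high-dimensional cohomology}

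Let $\St(M)$ be the rational Steinberg module of $M$. The bar complex $B_*$ of the Steinberg monoid in rank $n$ has terms
\[ B_p=\bigoplus_{R^n=M_0\oplus\cdots\oplus M_p}\St(M_0)\otimes\cdots\otimes\St(M_p),\]
with all $M_i\neq 0$. The monoid is Koszul if, for every $n$, this complex is exact in degrees at most $n-2$. The next result says that admissible subgroups cannot detect a failure of Koszulness.

\begin{corollary}\label{coro:steinberg}
If $\Gamma$ is admissible, then $H_i(\Gamma;B_*)=0$ for $i\leq n-2$. Consequently, the map
\[ H_{i+1}(\Gamma;B_*/B_0)\longrightarrow H_i(\Gamma;\St(R^n))\]
is an isomorphism for $i\leq n-3$ and is surjective for $i=n-2$.
\end{corollary}

\begin{proof}
View the reduced chains of $\T^{1,1}(R^n)$ as a double complex. For a fixed decomposition, the compatible flags form the order complex of $(\prod_i\Sub(M_i))^*$. Its reduced homology is $\bigotimes_i\St(M_i)$, concentrated in the top degree $n-2$. So the chains are equivariantly quasi-isomorphic to $B_*$ shifted by $n-2$; compare \cite[Proposition 3.2]{BMP}. Now apply Theorem \ref{thm:vanishing} as in the proof of Theorem \ref{thm:main}.
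\end{proof}

Suppose that $R$ is a ring of integers, and that $\Gamma\leq\SL_n(R)$ is admissible of virtual cohomological dimension $\nu$. Borel--Serre duality \cite{BoS1} identifies $H_i(\Gamma;\St(R^n))$ with $H^{\nu-i}(\Gamma;\QQ)$. The complex $B_*/B_0$ involves only proper decompositions of $R^n$. Filtering it gives a spectral sequence
\[ E^1_{p,j}=\bigoplus_{[M_0,\ldots,M_{p+1}]}H_j\Big(\Gamma\cap\prod_l\GL(M_l);\ \bigotimes_l\St(M_l)\Big),\qquad p\geq 0,\]
where the sum runs over the $\Gamma$-orbits of ordered decompositions. Its abutment in total degree $i$ is $H^{\nu-i}(\Gamma;\QQ)$ for $i\leq n-3$, and it maps onto this group for $i=n-2$. No Euclidean algorithm is needed.

\subsection{Examples and questions}

Suppose that every residue field of $R$ has at least $9$ elements, and that $R$ is not the ring of integers of a totally imaginary field. By the congruence subgroup property \cite{BMS,Se}, every subgroup of finite index in $\GL_n(R)$ or $\SL_n(R)$ is then admissible. This applies to $\ZZ[1/N]$ when $210$ divides $N$, and to function fields with at least $9$ constants. For a fixed global field, these conditions and item 3 of Theorem \ref{thm:main} all hold once $S$ contains a suitable finite set.

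\begin{example}
Let $R=\ZZ[2\cos(2\pi/11)]$, the ring of integers of a cyclic quintic field of class number one. The primes $2,3,5,7$ are inert, so every residue field has at least $11$ elements. Having the same sign character on $R^\times$ is a Galois-invariant equivalence relation on the five real places. The unit $2\cos(2\pi/11)$ takes both signs, so this relation is trivial. Hence Theorem \ref{thm:main} and Corollary \ref{coro:steinberg} apply to every subgroup of finite index in $\SL_n(R)$, for all $n\geq 2$.
\end{example}

The bound on the norms enters only through Proposition \ref{prop:decomposition}.

\begin{question}
Does Theorem \ref{thm:main} hold for congruence subgroups of every level?
\end{question}

Item 2 of Corollary \ref{coro:CB} leaves the following problem.

\begin{question}
Is $\PD(R^n)^*$ rationally spherical for all $n$ when $R$ is $\ZZ[1/210]$ or $\ZZ[2\cos(2\pi/11)]$? It would suffice to show that $\SL_n(R)$ acts on the rational homology below the top degree through a finite group.
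\end{question}

\end{document}
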